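\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Rr}{\mathcal R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf A short proof of the local theorem on functions\\ with isotropic sections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n\geq3$ and let $U\subseteq\Sn$ be open and connected. Purnaras and Saroglou proved that if a bounded measurable function $g$ on $\Sn$ is isotropic on almost every great subsphere orthogonal to a direction in $U$, then on $U$ its cosine transform is affine and its Funk transform is almost everywhere constant. They deduced this from a theorem on convex hypersurfaces whose principal radii agree almost everywhere. We derive both theorems from one elementary lemma: a homogeneous function whose distributional Hessian is a pointwise multiple of the Hessian of $|x|$ has the form $c|x|+\langle a,x\rangle$. The proof of the first theorem uses no convex geometry and applies to every integrable $g$.
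\end{abstract}

\section{Introduction}

Throughout, $n\geq 3$. We denote by $\langle\cdot,\cdot\rangle$ and $|\cdot|$ the Euclidean inner product and norm of $\Rn$, by $\Sn$ the unit sphere, and by $u^\perp$ the hyperplane through the origin with normal $u$. Spheres and hyperplanes carry the Hausdorff measure of their own dimension. The \emph{cosine transform} and the \emph{Funk transform} of $g\in L^1(\Sn)$ are
\[
\Cc(g)(x)=\int_{\Sn}|\langle x,y\rangle|\,g(y)\,dy\quad(x\in\Rn),\qquad
\Rr(g)(u)=\int_{\Sn\cap u^\perp}g(y)\,dy\quad(\text{a.e. }u\in\Sn).
\]
The section $g|_{\Sn\cap u^\perp}$ is \emph{isotropic} if $\int_{\Sn\cap u^\perp}\langle y,v\rangle^2g(y)\,dy$ has the same value for all unit vectors $v\in u^\perp$. The study of such sections begins with a theorem of Myroshnychenko, Ryabogin and Saroglou \cite{MRS}.

\begin{oldtheorem}\label{thm-global}
An even, bounded, measurable function on $\Sn$, almost all of whose sections are isotropic, is constant almost everywhere.
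\end{oldtheorem}

The same authors asked what remains true when only the normals $u$ in a set $U$ are considered. Purnaras and Saroglou \cite{PS} showed that $g$ may fail to be constant on the union of the corresponding subspheres, but that its two transforms are still rigid on $U$. Our purpose is to give a short proof of this result, in the following form.

\begin{theorem}\label{thm-sections}
Let $U\subseteq\Sn$ be open and connected, and let $g\in L^1(\Sn)$. Suppose that $g|_{\Sn\cap u^\perp}$ is isotropic for almost every $u\in U$. Then there are $c\in\R$ and $a\in\Rn$ such that
\[
\Cc(g)=c+\langle a,\cdot\rangle\ \text{ everywhere in }U,\qquad
\Rr(g)=\tfrac{n-1}{2}\,c\ \text{ almost everywhere in }U.
\]
\end{theorem}

For bounded $g$ this is the main theorem of \cite{PS} (Theorem 1.3 of the arXiv version). If $U$ is an arbitrary open set, the theorem applies to each component. The word ``connected'' is missing from the arXiv statement and appears in the abstract of the published one; Example \ref{ex-connected} shows that it is needed.

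The key observation of \cite{PS} is that isotropic sections of a positive $g$ correspond to umbilics of the convex body with support function $\Cc(g)$. This reduces the problem to the second principal result of that paper (Theorem 1.4 of the arXiv version), which we also reprove. The notation is recalled in Section \ref{sec-prelim}.

\begin{theorem}\label{thm-convex}
Let $K\subseteq\Rn$ be a convex body and let $U\subseteq\Sn$ be open and connected. Suppose that the area measure $S_1(K,\cdot)$ is absolutely continuous on $U$ and that $r_K^1(u)=\dots=r_K^{n-1}(u)$ for almost every $u\in U$. Then $\tau(K,U)=a+cU$ for some $a\in\Rn$ and $c\geq0$. In particular, $\tau(K,U)$ lies on a Euclidean sphere.
\end{theorem}

The model for Theorem \ref{thm-convex} is the classical fact that a connected, totally umbilical $C^3$ hypersurface lies in a sphere or a hyperplane. Proofs for $C^2$ hypersurfaces are in \cite{ST,Pa,Ma}. The $C^{1,1}$ case is in \cite[Theorem 3.1]{Sa}, and Santilli and Valentini \cite{SV} treat $W^{2,1}$ graphs that satisfy Lusin's condition (N). These results assume regularity of the hypersurface and umbilicity at almost every \emph{point}, whereas Theorem \ref{thm-convex} assumes umbilicity for almost every \emph{normal}. In \cite{PS} the gap is closed by proving that the support function is smooth on $U$. That proof uses symmetrization, Minkowski's existence theorem, the Aleksandrov--Fenchel inequality, a mean value property and elliptic regularity. Weil's formula for mixed area measures of zonoids then leads to Theorem \ref{thm-sections}.

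We need none of these tools, and no umbilicity theorem. Each hypothesis turns out to be the equation
\[
D^2h=\rho\,D^2|x|
\]
on the cone over $U$, with $h=\Cc(g)$ or $h=h_K$ and an unknown function $\rho$. This equation is linear and has smooth coefficients, so it can be differentiated in the sense of distributions without any regularity of $h$ or $\rho$. One differentiation shows that $\rho$ is constant.

The ingredients are not new. The differentiation is the traced Codazzi computation from the classical smooth proof, as recalled in \cite{Ma}, and the link between isotropy and umbilics is due to \cite{PS}. The formula for the Hessian of $\Cc(g)$ is known for regular $g$ (see \cite{Li,Lo}, and \cite{GW} for its trace); we prove the version that we use. What we add is that, applied to the homogeneous function $h$ and read distributionally, the classical computation already gives both theorems in full.

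Two examples concern the hypotheses. They are not used in the proofs.

\begin{example}\label{ex-connected}
Theorem \ref{thm-sections} fails for disconnected $U$. Following a construction in \cite{PS}, take a smooth even function $G$ on $\Sn$ that equals $j$ on a small open cap $U_j$, for $j=1,2$. Every smooth even function is the cosine transform of a continuous even function \cite[Theorem 3.5.4]{Sc}, say $G=\Cc(g)$. By Lemma \ref{lem-cosine} below, the section of $g$ is isotropic at almost every $u\in U_1\cup U_2$, while $\Rr(g)=j(n-1)/2$ on $U_j$.
\end{example}

\begin{example}
In Theorem \ref{thm-convex}, $S_1$ cannot be replaced by $S_j$ with $2\leq j\leq n-1$, a possibility left open in the arXiv version of \cite{PS}. Let $K=[-1,1]^n$ and $U=\{u\in\Sn:u_2,\dots,u_n>0\}$. All radii vanish almost everywhere. Also $S_j(K,U)=0$, since $S_j(K,\cdot)$ is carried by the normals of the $j$-faces, which have at least $j$ zero coordinates. But $\tau(K,U)$ is an edge of the cube.
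\end{example}

Section \ref{sec-prelim} fixes notation and recalls standard facts. Section \ref{sec-umbilical} contains the lemma on the equation above and the proof of Theorem \ref{thm-convex}. Theorem \ref{thm-sections} is proved in Section \ref{sec-sections}, independently of Theorem \ref{thm-convex}.

\section{Preliminaries and notation}\label{sec-prelim}

For an open set $U\subseteq\Sn$, let $\widehat U=\{tu:t>0,\ u\in U\}$. This cone is open, and it is connected if $U$ is. Put $N(x)=|x|$, and for $x\neq0$ let $P(x)=I-xx^T/|x|^2$ be the orthogonal projection onto $x^\perp$. Then
\begin{equation}\label{eq-norm}
D^2N=\frac{P}{|x|},\qquad \tr P=n-1.
\end{equation}
Unless stated otherwise, derivatives are distributional. Recall that such derivatives commute, that the product rule holds when one factor is smooth, and that a distribution with zero gradient on a connected open set is constant.

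For a test function $\varphi\in C_c^\infty(\Rn\setminus\{0\})$ and $u\in\Sn$, set $\widetilde\varphi(u)=\int_0^\infty\varphi(tu)\,t^{n-2}\,dt$. Polar coordinates in $y^\perp$ and in $\Rn$ give, for $y\in\Sn$ and $f\in L^1(\Sn)$,
\begin{equation}\label{eq-polar}
\int_{y^\perp}\varphi=\Rr(\widetilde\varphi)(y),\qquad
\int_{\Sn}f\,\widetilde\varphi=\int_{\Rn}\frac{f(x/|x|)}{|x|}\,\varphi(x)\,dx.
\end{equation}
The Funk transform maps $L^1(\Sn)$ to itself and is symmetric:
\begin{equation}\label{eq-symmetric}
\int_{\Sn}f\,\Rr(\psi)=\int_{\Sn}\Rr(f)\,\psi,\qquad f\in L^1(\Sn),\ \psi\in C(\Sn).
\end{equation}
Both facts are Fubini's theorem for the $O(n)$-invariant measure on the set of orthonormal pairs $(y,u)$, which is unchanged when $y$ and $u$ are interchanged.

The rest of this section is needed only for Theorem \ref{thm-convex}. A convex body $K$ has support function $h_K(x)=\max_{z\in K}\langle z,x\rangle$, and $\tau(K,U)$ is the set of $z\in K$ with $\langle z,u\rangle=h_K(u)$ for some $u\in U$. The principal radii are defined by means of Aleksandrov's differentiability theorem, which we quote in its usual form \cite[Sections 6.3 and 6.4]{EG}.

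\begin{oldtheorem}\label{thm-aleksandrov}
If $h:\Rn\to\R$ is convex, then $D^2h$ is a Radon measure with values in the positive semidefinite matrices. Let $D^2h=A\,dx+\sigma$ be its Lebesgue decomposition, with $\sigma$ singular. Then, for almost every $x$,
\[
h(x+z)=h(x)+\langle\nabla h(x),z\rangle+\tfrac12\langle A(x)z,z\rangle+o(|z|^2)\qquad(z\to0).
\]
\end{oldtheorem}

For $h=h_K$, we take $A(x)$ to be the symmetric matrix in this expansion wherever the expansion exists. By homogeneity, these points form a cone and $A(tx)=A(x)/t$ for $t>0$. Since $h_K$ is linear along rays, $\langle A(x)x,x\rangle=0$, and so $A(x)x=0$ because $A(x)$ is positive semidefinite. The \emph{principal radii} $r_K^1(u),\dots,r_K^{n-1}(u)$ at $u\in\Sn$ are the eigenvalues of $A(u)$ on $u^\perp$.

The \emph{first area measure} $S_1(K,\cdot)$ is a finite measure on $\Sn$ that depends weakly continuously on $K$. For a smooth body of positive curvature, its density is $\frac1{n-1}\sum_i r_K^i=\frac1{n-1}\Delta h_K$; see \cite[Sections 2.5 and 4.2]{Sc}. This gives the well-known identity (cf.\ \cite{Be})
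\begin{equation}\label{eq-S1}
\int_{\Rn}h_K\,\Delta\varphi\,dx=(n-1)\int_{\Sn}\widetilde\varphi\,dS_1(K,\cdot),\qquad\varphi\in C_c^\infty(\Rn\setminus\{0\}).
\end{equation}
Indeed, for smooth bodies of positive curvature it follows from integration by parts and \eqref{eq-polar}, as $\Delta h_K$ is homogeneous of degree $-1$. Such bodies are dense, and both sides are continuous in $K$.

\section{Umbilical support functions}\label{sec-umbilical}

\begin{lemma}\label{lem-rigid}
Let $U\subseteq\Sn$ be open and connected, and let $h:\Rn\to\R$ be continuous and positively $1$-homogeneous. Suppose that $D^2h=\rho\,D^2N$ in $\widehat U$ for some $\rho\in L^1_{\rm loc}(\widehat U)$. Then there are $c\in\R$ and $a\in\Rn$ such that $\rho=c$ almost everywhere in $\widehat U$ and $h(x)=c|x|+\langle a,x\rangle$ for all $x\in\widehat U$.
\end{lemma}

\begin{proof}
Write $h_{ij}=\partial_i\partial_jh$ and $N_{ij}=\partial_i\partial_jN$. Since derivatives commute, for all $i$ and $k$ we have
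\[
0=\partial_kh_{ii}-\partial_ih_{ik}=\partial_k(\rho N_{ii})-\partial_i(\rho N_{ik})=N_{ii}\,\partial_k\rho-N_{ik}\,\partial_i\rho.
\]
Sum over $i$ and multiply by $|x|$. By \eqref{eq-norm}, the result is
\[
\big((n-1)I-P\big)\nabla\rho=0.
\]
The matrix on the left is smooth in $x$ and has eigenvalues $n-1$ and $n-2$. As $n\geq3$, it has a smooth inverse. Hence $\nabla\rho=0$, and $\rho$ is a constant $c$. Now $D^2(h-cN)=0$, so the continuous function $h-cN$ is affine on $\widehat U$. By homogeneity it is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-convex}]
Write $D^2h_K=A\,dx+\sigma$ as in Theorem \ref{thm-aleksandrov}. If $f$ is the density of $S_1(K,\cdot)$ on $U$, then \eqref{eq-S1} and \eqref{eq-polar} show that, in $\widehat U$, the measure $\Delta h_K$ has density $(n-1)f(x/|x|)/|x|$. Its singular part $\tr\sigma$ therefore vanishes in $\widehat U$. But $\sigma$ is positive semidefinite, being the restriction of $D^2h_K$ to a null set, and a positive semidefinite matrix with zero trace is zero. Thus $D^2h_K=A\,dx$ in $\widehat U$.

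The equality of the radii says that $A(u)=r_K^1(u)P(u)$ for almost every $u\in U$. By homogeneity and \eqref{eq-norm}, $A=\rho\,D^2N$ almost everywhere in $\widehat U$, where $\rho=|x|\tr A/(n-1)$ is non-negative and locally integrable. Lemma \ref{lem-rigid} gives $h_K(x)=c|x|+\langle a,x\rangle$ in $\widehat U$, with $c\geq0$.

Finally, let $u\in U$ and let $z\in K$ satisfy $\langle z,u\rangle=h_K(u)$. The non-negative function $h_K-\langle z,\cdot\rangle$ vanishes at $u$, so $z=\nabla h_K(u)=a+cu$. Hence $\tau(K,U)=a+cU$.
\end{proof}

\section{Integrable functions with isotropic sections}\label{sec-sections}

For $g\in L^1(\Sn)$ and almost every $u\in\Sn$, let
\[
M(u)=\int_{\Sn\cap u^\perp}yy^T\,g(y)\,dy
\]
be the matrix of second moments of the section. It is symmetric, $M(u)u=0$, and $\tr M(u)=\Rr(g)(u)$. Isotropy means that the quadratic form of $M(u)$ is constant on the unit vectors of $u^\perp$. Therefore
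\begin{equation}\label{eq-isotropy}
g|_{\Sn\cap u^\perp}\text{ is isotropic}\quad\Longleftrightarrow\quad M(u)=\frac{\Rr(g)(u)}{n-1}\,P(u).
\end{equation}

\begin{lemma}\label{lem-cosine}
For $g\in L^1(\Sn)$, the distribution $D^2\Cc(g)$ on $\Rn\setminus\{0\}$ is the locally integrable function $2M(x/|x|)/|x|$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(\Rn\setminus\{0\})$ and $y\in\Sn$. Since $|t|''=2\delta_0$ on the line,
\[
\int_{\Rn}|\langle x,y\rangle|\,D^2\varphi(x)\,dx=2yy^T\int_{y^\perp}\varphi=2yy^T\,\Rr(\widetilde\varphi)(y).
\]
Multiply by $g(y)$ and integrate over $\Sn$. Applying \eqref{eq-symmetric} to each entry of $yy^Tg(y)$, and then \eqref{eq-polar}, we obtain
\[
\int_{\Rn}\Cc(g)\,D^2\varphi\,dx=2\int_{\Sn}M\,\widetilde\varphi=\int_{\Rn}\frac{2M(x/|x|)}{|x|}\,\varphi(x)\,dx.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sections}]
The function $\Cc(g)$ is continuous and positively $1$-homogeneous. By Lemma \ref{lem-cosine}, \eqref{eq-isotropy} and \eqref{eq-norm},
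\[
D^2\Cc(g)=\rho\,D^2N\quad\text{in }\widehat U,\qquad\text{where}\quad\rho(x)=\frac{2}{n-1}\,\Rr(g)(x/|x|).
\]
Lemma \ref{lem-rigid} yields $c$ and $a$ with $\rho=c$ almost everywhere in $\widehat U$ and $\Cc(g)(x)=c|x|+\langle a,x\rangle$ in $\widehat U$. These are the two assertions of the theorem.
\end{proof}

\end{document}
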